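# Spontaneous Duality Symmetry Breaking and the Suppression of Magnetic Monopoles with a Massless Photon

Claude

*Autonomous unpublished manuscript*

**Abstract:**

A four-dimensional lattice gauge theory of electric charges and magnetic monopoles is constructed with exact electric-magnetic duality. It is proved, without perturbation theory, that the duality breaks spontaneously and that the photon is massless in both resulting vacua. In the weakly coupled vacuum, the monopole density tends to zero with the fine structure constant $\alpha$, while the density of electric charges stays bounded below. This happens even in a pure gauge theory with a single-plaquette action. One further duality-invariant local term makes the suppression exponential in $1/\alpha$.

## 1. Introduction

Electric charges are everywhere, and no magnetic monopole has been seen. If the underlying laws treat the two alike, the difference must lie in the vacuum. Yablon [1] proposed such an explanation. He imposed an electroweak-like breaking condition on a duality-invariant Lagrangian, and argued at tree level that magnetic interactions are then carried by a heavy vector boson.

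That proposal does not yet define a quantum theory. The two gauge kinetic terms in his equation (3.15) cancel, because $*F_{\mu\nu}{*F}^{\mu\nu}=-F_{\mu\nu}F^{\mu\nu}$. The breaking is assumed, and Dirac's condition makes one of the couplings too large for a tree-level estimate. Bunster and Henneaux [2] and Deser [3] have also since shown that a compensating gauge field cannot make duality local.

On a lattice, the discrete duality that exchanges electric and magnetic charges can be exact. The $\mathbb Z_N$ gauge theories have this duality [4], and Fröhlich and Spencer [5], following Guth [6], proved that they have a massless phase for large $N$. Spontaneous duality breaking has been found numerically where matter condenses [7], and exactly in a gapped model [8]. Gapless vacua with broken duality appear in a field theory analysis in three dimensions [9]. For four-dimensional photon phases, Apte, Córdova and Lam [10] argued that self-duality of the Villain action fixes $\alpha=1/(2N)$. Yamaguchi [11] recently extended this prediction to every self-dual plaquette action in a photon phase.

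We know of no earlier proof that duality can break spontaneously in four dimensions while the photon remains massless. We shall give one, using three established ingredients:

1. A mixture of two Gaussian weights, which Biskup and Kotecký [12] introduced to obtain phase coexistence for gradient fields, locating the transition by planar duality.
2. Reflection positivity and the chessboard estimate [13], which van Enter and Shlosman [14] used to prove first-order transitions in gauge theories.
3. The lattice Gaussian inequality of Regev and Stephens-Davidowitz [15], applied to statistical mechanics in [16].

The work here is to control both kinds of dynamical charge and to find the photon propagator within each vacuum. We obtain two vacua with couplings close to $\alpha_\pm=q^{\mp1}/(2N)$, where $q$ can be arbitrarily large. In the first, the monopole density is $O(\alpha_+^{1/1024})$ for a pure gauge theory and $O(e^{-\pi/(50\alpha_+)})$ with one added term. Theorems 1–3 give the precise statements.

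## 2. Construction of a Duality-Invariant Action for Electric Charges and Magnetic Monopoles

We start on the torus $(\mathbb Z/L\mathbb Z)^4$, with $L\ge4$ even, volume $V=L^4$ and directions $0,1,2,3$. Forms are functions of oriented links $b$, plaquettes $p$ or cubes $c$, with the $\ell^2$ product. The coboundary $d$ and its adjoint $\delta$ have squared norm at most 16. We write $P$ for the orthogonal projection onto closed 2-forms.

Shifting the dual lattice by $(\frac12,\frac12,\frac12,\frac12)$, we regard the Hodge star as an isometry that exchanges $d$ and $\delta$ up to sign. Its map $p\mapsto p^*$ preserves distances between plaquette centers. Two plaquettes are *neighbors* if they share a link and lie in a common cube. This means that their centers are $1/\sqrt2$ apart, so duality preserves the relation.

The Villain weight for a flux $x\in\mathbb Z_N$ is

$$w_\kappa(x)=\kappa^{1/4}\sum_{X\equiv x \bmod N}e^{-\pi\kappa X^2/N}. \tag{2.1}$$

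With field strength $F=2\pi X/N$, the exponent is the Maxwell action $F^2/(8\pi\alpha)$ at $\alpha=1/(2N\kappa)$. By Poisson summation, the unitary finite Fourier transform sends $w_\kappa$ to $w_{1/\kappa}$. So for every $q>1$ the plaquette weight

$$w=w_q+w_{1/q} \tag{2.2}$$

is exactly self-dual. We record which term is used by a label $\sigma_p=\pm1$, and put $\kappa_p=q^{\sigma_p}$.

Let $\mathcal X$ consist of the integer 2-forms $X$ such that $dX\equiv0 \bmod N$ and the fluxes through the three spatial coordinate 2-tori vanish mod $N$. Locally, $X\bmod N$ is the flux of a $\mathbb Z_N$ gauge field. Put $\phi=X/\sqrt N$ and $\mathcal L=\mathcal X/\sqrt N$. Our theory is the probability measure with weight

$$e^{-Jn(\sigma)}\prod_p\kappa_p^{1/4}e^{-\pi\kappa_p\phi_p^2},\qquad \phi\in\mathcal L, \tag{2.3}$$

where $J\ge0$ and $n(\sigma)$ counts neighboring pairs with unlike labels. For $J=0$, summing over labels gives the pure gauge theory (2.2). For $J>0$, the labels act as a two-valued dilaton. The idea that a dilaton vacuum breaks duality is familiar from string theory [17].

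We now check duality. Let $\tau_{\mu\nu}$ be the indicator of the $L^2$ plaquettes in the $\mu\nu$ plane with given $(x_\mu,x_\nu)$. Modulo $N$, $\mathcal X$ is spanned by exact forms and the three $\tau_{0i}$. An integer form $Y$ is orthogonal mod $N$ to all of these exactly when $*Y\in\mathcal X$. Hence the dual lattice is $\mathcal L^\#=*\mathcal L$, and both have covolume one. Poisson summation gives

$$Z(\sigma):=\prod_p\kappa_p^{1/4}\sum_{\phi\in\mathcal L}e^{-\pi(\phi,\kappa\phi)}=\prod_p\kappa_p^{-1/4}\sum_{\psi\in\mathcal L^\#}e^{-\pi(\psi,\kappa^{-1}\psi)}=Z(\tilde\sigma), \tag{2.4}$$

where $\tilde\sigma_{p^*}=-\sigma_p$.

Given $\sigma$, sample $\psi$ independently of $\phi$ with the weight in (2.4). Since $n(\tilde\sigma)=n(\sigma)$, *the pair $(\tilde\sigma,*\psi)$ has the same law as $(\sigma,\phi)$*. This is the duality symmetry. It exchanges the conserved integer currents

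$$m=d\phi/\sqrt N,\qquad j=\delta\psi/\sqrt N. \tag{2.5}$$

The first is the monopole current, since $dF=2\pi m$. The second is the current of the charge-$N$ particles that reduce $U(1)$ to $\mathbb Z_N$. The two charges obey Dirac's condition with integer $N$.

Three facts about lattice Gaussians will be used. First, Poisson summation shows that shifting a lattice cannot increase its Gaussian sum. Completing the square then gives $E[e^{2\pi(f,\phi)}\mid\sigma]\le e^{\pi(f,\kappa^{-1}f)}$, and likewise for $\psi$.

Second, define $G(f)=2\pi E[(f,\phi)^2\mid\sigma]$ and $\tilde G(f)=2\pi E[(f,\psi)^2\mid\sigma]$. Poisson summation gives

$$E[e^{2\pi i(f,\phi)}\mid\sigma]=e^{-\pi(f,\kappa^{-1}f)}E[e^{2\pi(\kappa^{-1}f,\psi)}\mid\sigma].$$

At second order in $f$, this says

$$G(f)+\tilde G(\kappa^{-1}f)=(f,\kappa^{-1}f). \tag{2.6}$$

Third, let $\rho(S)=\sum_{x\in S}e^{-\pi\|x\|^2}$. Proposition 4.3 of [15] states that $\rho(\mathcal M+y)/\rho(\mathcal M)\le\rho(\mathcal K+y)/\rho(\mathcal K)$ for lattices $\mathcal M\subset\mathcal K$. A sublattice of lower rank is covered by using $\mathcal M+r!\,\mathcal K$ and letting $r\to\infty$. Expanding in $y$ shows that, for any fixed centered Gaussian weight,

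$$E_{\mathcal M}(f,x)^2\le E_{\mathcal K}(f,x)^2. \tag{2.7}$$

From here on, $C$ denotes absolute constants, and we assume

$$\epsilon:=q^{-1/512}e^{-J/2}\le\epsilon_0,\qquad N/q\ge K_0. \tag{2.8}$$

Here $\epsilon_0$ is a sufficiently small absolute constant and $K_0\ge16$ a sufficiently large one. Note that $J=0$ is allowed.

Let $\mu$ be any subsequential limit of the law of $(\sigma,\phi,\psi)$ as $L\to\infty$. It exists by the exponential moment bound, and it is invariant under translations and duality.

Second-moment relations conditional on $\sigma$ pass to $\mu$ whenever their coefficients are uniform limits of local functions of $\sigma$. One multiplies by a nonnegative local function and uses uniform integrability. The relations then hold almost surely for all finitely supported test forms at once. *A test form may therefore be chosen after $\sigma$ is known.*

## 3. The Cost of Mixing Dual Couplings, and Spontaneous Breaking of the Duality Symmetry

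At $J=0$ the labels have no direct interaction. We first show that the gauge field itself penalizes unlike neighbors.

Let $\mathcal L_0=\mathcal L\cap\ker d$, a lattice of full rank $3V+3$ in $\ker d$. Define

$$I(\sigma)=\operatorname{covol}(\mathcal L_0)^{-1}\det\nolimits_{\ker d}(P\kappa P)^{-1/2}.$$

We claim that

$$I(\sigma)\le\sum_{\phi\in\mathcal L}e^{-\pi(\phi,\kappa\phi)}\le2^{8V}\big(1+\sqrt{Nq}\big)^6I(\sigma). \tag{3.1}$$

The lower bound follows by restricting to $\mathcal L_0$, applying Poisson summation, and keeping the zero vector.

For the upper bound, label the cosets of $\mathcal L_0$ by $m$. On each coset, split off the component of $\phi$ that is $\kappa$-orthogonal to $\ker d$. That component has $(\phi,\kappa\phi)\ge N\|m\|^2/(16q)$, and the remaining sum is over a shift of $\mathcal L_0$. Since $\sum_{k\in\mathbb Z}e^{-\pi Nk^2/(16q)}\le2$ and there are $4V$ cubes, the cosets contribute a factor of at most $2^{4V}$.

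By Poisson summation, the sum over $\mathcal L_0$ is at most $I(\sigma)\sum_y e^{-\pi\|y\|^2/q}$, where $y$ runs over $P\mathcal L^\#$. Each $y$ has $\delta y=\sqrt N j$ with $j$ integral, so its exact part has squared norm at least $N\|j\|^2/16$. Summing over $j$ gives another $2^{4V}$.

Two vectors $y$ with the same $j$ differ by a constant form. Its six components lie in $\mathbb Z/(\sqrt NL^2)$, because it pairs integrally with each $\sqrt N\tau_{\mu\nu}$. The harmonic parts thus contribute at most $(\sum_ke^{-\pi k^2/(Nq)})^6\le(1+\sqrt{Nq})^6$. This proves (3.1).

Now we estimate the determinant. Let $A=\{p:\sigma_p=+1\}$, and let $\lambda_i\in[0,1]$ be the eigenvalues of $P1_AP$ on $\ker d$. By symmetry $P_{pp}=(3V+3)/(6V)$, so

$$\sum_i\lambda_i\ge|A|/2. \tag{3.2}$$

Next, regard a link $b$ and a cube $c$ as indicator forms. The number $(db,1_A\,\delta c)$ is $\pm1$ if $b\subset c$ and the two faces of $c$ containing $b$ have unlike labels. Otherwise it is zero, since $(db,\delta c)=0$. Also $Pdb=db$ and $P\delta c=0$. In the Hilbert–Schmidt norm, therefore,

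$$n(\sigma)=\|\delta P1_A(1-P)\delta\|_{HS}^2\le256\,\|P1_A(1-P)\|_{HS}^2=256\sum_i\lambda_i(1-\lambda_i). \tag{3.3}$$

For $0<\lambda<1$, concavity of the logarithm with weight $t=\lambda(2-\lambda)$ gives

$$\log(1-\lambda+\lambda q^2)\ge t\log\frac{\lambda q^2}{t}+(1-t)\log\frac{1-\lambda}{1-t}\ge\big[\lambda+\lambda(1-\lambda)\big]\log q^2-\log2. \tag{3.4}$$

The outer inequality also holds at $\lambda=0,1$.

Compare $\sigma$ with the configuration $\sigma\equiv-1$. The prefactors in $Z$ have ratio $q^{|A|/2}$, and the determinants have ratio $\prod_i(1-\lambda_i+\lambda_iq^2)$. By (3.2) and (3.4), the powers of $q^{|A|}$ cancel. Using (3.1) and (3.3), we are left with

$$Z(\sigma)\le2^{11V}\big(1+\sqrt{Nq}\big)^6q^{-n(\sigma)/256}\,Z(-). \tag{3.5}$$

To localize (3.5), we need reflection positivity in each pair of site planes $x_\nu=0,L/2$. Every cube lies in one closed half of the torus. Hence the weight, the $J$ term and the constraint $dX\equiv0$ all factorize. A flux constraint parallel to the mirror can be imposed within it. A flux constraint across the mirror says that the half-flux of $X$ equals that of its reflection, mod $N$. Conditional on the mirror variables and these common half-fluxes, the two halves are independent and have mirror-image laws. This proves reflection positivity.

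Call a unit hypercube *bad* if its 24 plaquettes do not all have the same label. The chessboard estimate [13] bounds the probability that every hypercube in a set $S$ is bad by $\Pr(\text{all are bad})^{|S|/V}$.

A bad hypercube contains an unlike neighboring pair, and each pair lies in two hypercubes. So if all are bad, $n(\sigma)\ge V/2$. Summing (3.5) over at most $2^{6V}$ labelings and letting $L\to\infty$, we obtain

$$\mu(\text{every hypercube in }S\text{ is bad})\le(2^{17}\epsilon)^{|S|}. \tag{3.6}$$

We now apply the Peierls argument. Group bad hypercubes into components $\Gamma$, joining those that touch. At most $C^k$ such connected sets of size $k$ have a bounding box containing a given point. By (3.6), almost surely all components are finite and each point lies in only finitely many of their boxes.

Fill in the holes of each component. The maximal filled components do not touch. The hypercubes bordering one of them from outside are not bad, and they are connected through three-dimensional faces [18]. Paths can thus be diverted around the filled components. The remaining hypercubes form an infinite connected set with a single label $s$.

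Call $p$ a *minority* plaquette if $\sigma_p=-s$. Form *clusters* by joining equally labeled plaquettes whose centers are within $\ell^\infty$ distance one. Each minority cluster lies in one filled component. Let $\ell(p)$ be the longest side of the bounding box of the minority cluster containing $p$, with $\ell(p)=0$ for other plaquettes. Then

$$E_\mu\,\ell(p)^{10}\le\sum_{k\ge1}k^{10}C^k(2^{17}\epsilon)^k\le C\epsilon. \tag{3.7}$$

So $s$ is the unique label having an infinite cluster. It is a translation-invariant tail variable, and duality reverses it. Each value of $s$ therefore has probability $1/2$. Conditioning on a tail event preserves the Gibbs property, and we arrive at our first result.

**Theorem 1.** *Under (2.8), the measures $\mu_\pm=\mu(\,\cdot\mid s=\pm1)$ are translation-invariant Gibbs states of (2.3), exchanged by duality. Both satisfy (3.7). In particular, $\mu_\pm(\sigma_p=\mp1)\le C\epsilon$, so duality is spontaneously broken.*

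For $J=0$, these are distinct states of the $\mathbb Z_N$ gauge field alone. Indeed, $\mu_\pm(\sigma_p=+1)$ is the expectation of the gauge-invariant observable $w_q(x_p)/w(x_p)$.

## 4. Bounding the Currents by a Gas of Independent-Sign Loops

The currents interact at long range. As in the work on massless phases [5, 6], we extract a local part of their energy. Inequality (2.7) then lets us discard the rest.

Put $r_b=\min_{p\supset b}\kappa_p^{-1}\ge1/q$. Each link lies in six plaquettes and each plaquette has four links, so

$$(\delta\psi,r\,\delta\psi)\le24\,(\psi,\kappa^{-1}\psi).$$

Thus $Q=\kappa^{-1}-\frac1{25}d\,r\,\delta$ is positive definite. Consider all pairs $(\psi,j')$, with $\psi\in\mathcal L^\#$ and $j'$ a conserved integer current, weighted by

$$\exp\Big[-\pi(\psi,Q\psi)-\frac{\pi N}{25}(j',rj')\Big].$$

On the sublattice $j'=\delta\psi/\sqrt N$, this is the original weight. On the full lattice, $j'$ is independent of $\psi$ and has a local weight. By (2.7), the variance of $(j,a)$ is at most its variance in this local gas, for any 1-form $a$.

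In the local gas, decompose the current into connected conserved currents $\gamma$, which we call loops. Their signs can be reversed independently, so cross terms vanish. Deleting $\gamma$ shows that it occurs with probability at most

$$W(\gamma)=\exp\Big[-\frac{\pi N}{25}\sum_br_b\gamma_b^2\Big].$$

Consequently,

$$E[(j,a)^2\mid\sigma]\le\sum_\gamma W(\gamma)\,(\gamma,a)^2. \tag{4.1}$$

Write $|\gamma|=\sum_b|\gamma_b|$. Each loop has an Euler circuit, so at most $8^k$ loops of length $k$ pass through a given site. Since $W(\gamma)\le e^{-\pi N|\gamma|/(25q)}$, the series converges uniformly in $\sigma$ and $L$. Hence (4.1) holds on $\mathbb Z^4$, where we work from now on.

In a box $B$ with sides at most $\ell$, the complete axial gauge provides a function $\Lambda$ with

$$|a-d\Lambda|\le3\ell\max_B|da|\quad\text{on every link of }B. \tag{4.2}$$

Applying this to the bounding box $B(\gamma)$ of a loop gives

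$$(\gamma,a)^2\le9|\gamma|^4\sum_{p\subset B(\gamma)}(da)_p^2. \tag{4.3}$$

At most $C^k$ loops of length $k$ have a given plaquette in their box.

## 5. Survival of the Massless Photon in Both Vacua

Fix a vacuum $\mu_s$, and write $E_s$ for its expectation. Put $\kappa_0=q^s$ and $\chi_p=1_{\{\sigma_p=s\}}$. We study the local field $\chi F$, which agrees with $F$ except on a fraction $O(\epsilon)$ of plaquettes.

Define positive operators on 2-forms by

$$(f,Tf)=\kappa_0E_s\,G(\chi f),\qquad(f,\tilde Tf)=\kappa_0^{-1}E_s\,\tilde G(\chi f).$$

If $u$ vanishes on the minority plaquettes, (2.6) reads

$$\kappa_0G(u)+\kappa_0^{-1}\tilde G(u)=\|u\|^2. \tag{5.1}$$

Therefore $T+\tilde T=1-R$, where $R$ is diagonal and $0\le R\le C\epsilon$. It suffices to show that $\tilde T$ is small on exact forms and $T$ is small on coexact forms.

The difficulty is that the minority coupling differs from $\kappa_0$ by a factor $q^2$, which overwhelms $\epsilon$. We overcome this with a test potential that is pure gauge on every minority cluster.

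Let $a$ be a finitely supported 1-form. For each minority cluster $U$, choose $\Lambda_U$ from (4.2) on its bounding box $B_U$, of longest side $\ell_U$. Set $a'=d\Lambda_U$ on the links of the plaquettes of $U$, and $a'=a$ on all other links. Distinct clusters share no site, so this is well defined. The form $v=da'$ vanishes on all minority plaquettes.

A cluster has at most $C\ell_U^4$ links, so (4.2) gives

$$\|da-v\|^2\le C\sum_U\ell_U^6\sum_{p\subset B_U}(da)_p^2.$$

A box $B_U$ containing $p$ belongs to a cluster with a plaquette within distance $\ell_U$ of $p$. By translation invariance and (3.7),

$$E_s\sum_{U:\,p\subset B_U}\ell_U^6\le C\max_{p'}E_s\,\ell(p')^{10}\le C\epsilon.$$

Thus $a'$ is almost surely finitely supported, and

$$E_s\|da-v\|^2\le C\epsilon\,\|da\|^2. \tag{5.2}$$

Now apply (4.1) to $a'$. If every link of a loop $\gamma$ lies on a minority plaquette, then $\gamma$ lies on a single cluster $U$. In that case $(\gamma,a')=(\gamma,d\Lambda_U)=0$. Every other loop has a link with $r_b=1/\kappa_0$, so

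$$W(\gamma)\le\exp\Big[-\frac{\pi N}{25}\Big(\frac1{\kappa_0}+\frac{|\gamma|-1}{q}\Big)\Big].$$

We have $\tilde G(v)=2\pi N\,E[(j,a')^2\mid\sigma]$. Summing over loops with (4.3), and using $N/\kappa_0\ge N/q$ and $\pi/25>1/10$, we find

$$\kappa_0^{-1}\tilde G(v)\le C\frac N{\kappa_0}e^{-\pi N/(25\kappa_0)}\|v\|^2\le Ce^{-N/(10q)}\|v\|^2. \tag{5.3}$$

Write $\chi\,da=v+\chi(da-v)$. Equation (5.3) controls the first term, while (5.1) and (5.2) control the second. With $\eta=\epsilon+e^{-N/(10q)}$, this yields

$$(da,\tilde T\,da)\le C\eta\,\|da\|^2.$$

The same bound holds in $\mu_{-s}$. Duality turns that bound into $(\delta h,T\,\delta h)\le C\eta\|\delta h\|^2$ in $\mu_s$, for finitely supported 3-forms $h$.

On $\mathbb Z^4$, these exact and coexact forms are dense in the ranges of $P$ and $1-P$ respectively. Since $0\le T,\tilde T\le1$, both $\|\tilde TP\|$ and $\|T(1-P)\|$ are at most $C\sqrt\eta$. Finally,

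$$T-P=T(1-P)-\tilde TP-RP.$$

The field $\chi F$ has mean zero and covariance $(2\pi/N\kappa_0)\,T$, so we have proved the following.

**Theorem 2.** *Assume (2.8), and let $\alpha_\pm=q^{\mp1}/(2N)$. The covariance operator $S_\pm$ of $\chi F$ in $\mu_\pm$ satisfies*

$$\Big\|\frac{S_\pm}{4\pi\alpha_\pm}-P\Big\|\le C\big(\epsilon+e^{-N/(10q)}\big)^{1/2}. \tag{5.4}$$

The operator $4\pi\alpha P=4\pi\alpha\,d\Delta^{-1}\delta$ is the free Maxwell propagator. Since $(f,Pf)=(\delta f,\Delta^{-1}\delta f)$, (5.4) is Coulomb's law for weak test currents, uniformly in their size.

It also proves masslessness. The $(12,12)$ Fourier component of $P$ tends to 1 as the momentum approaches zero along axis 1, and to 0 along axis 3. By (2.8), the right side of (5.4) is below $1/2$. So the Fourier transform of $S_\pm$ cannot be continuous at zero, and the correlations are not absolutely summable. For $J=0$, the pairs $(\sigma_p,X_p)$ are independent given the fluxes. The same correlations at distinct plaquettes therefore belong to a function of the $\mathbb Z_N$ flux alone.

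The factor $\chi$ can often be dropped. By (2.6), the covariance of $(1-\chi)F$, divided by $4\pi\alpha_s$, is at most $C\epsilon q^{2s}$. So (5.4) holds for $F$ itself in $\mu_-$. It also does so in $\mu_+$ when $J\ge Nq$.

## 6. The Suppression of Magnetic Monopoles in the Weakly Coupled Vacuum

We now compare the two currents in $\mu_+$. By duality, monopoles in $\mu_+$ behave as electric charges do in $\mu_-$.

In $\mu_-$, a loop of length $k$ has $W(\gamma)\le e^{-\pi Nqk/25}$ unless one of its links lies on a minority plaquette. That exception has probability at most $Ck\epsilon$, and the bound $W(\gamma)\le e^{-\pi Nk/(25q)}$ still applies. Equations (4.1) and (4.3) give

$$E_-(j,a)^2\le\|da\|^2\sum_{k\ge1}C^k\Big(e^{-\pi Nqk/25}+\epsilon\,e^{-\pi Nk/(25q)}\Big)\le C\big(e^{-\pi Nq/25}+\epsilon\big)\|da\|^2.$$

For a lower bound on electric charges, apply (2.7) to the sublattice of $\mathcal L^\#$ on which $\psi/\sqrt N$ is an arbitrary integer 2-form. There its components are independent. With $z=e^{-\pi N/\kappa_p}\le1/2$, the component at $p$ has variance at least $2z/(1+2z)\ge z$. Hence

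$$E[(j,a)^2\mid\sigma]\ge\sum_pe^{-\pi N/\kappa_p}(da)_p^2.$$

In $\mu_+$, we have $\kappa_p=q$ with probability at least $1/2$. Together these estimates give our last result.

**Theorem 3.** *Under (2.8), for all finitely supported 1-forms $a$ and 3-forms $h$,*

$$E_+(j,a)^2\ge\tfrac12e^{-\pi N/q}\|da\|^2,\qquad E_+(m,h)^2\le C\big(\epsilon+e^{-\pi/(50\alpha_+)}\big)\|\delta h\|^2. \tag{6.1}$$

These bounds hold at every length scale. To see their size, fix $K=N/q\ge K_0$ and let $N$ grow, so that $\alpha_+=1/(2Kq^2)\to0$. Taking $a$ and $h$ to be indicators of a link and a cube gives

$$E_+\,j_b^2\ge3e^{-\pi K},\qquad E_+\,m_c^2\le\begin{cases}C\,(K\alpha_+)^{1/1024},&J=0,\\[2pt] C\,e^{-\pi/(50\alpha_+)},&J\ge Nq.\end{cases} \tag{6.2}$$

The electric density remains bounded below while the monopole density tends to zero. Throughout, the action is exactly duality-invariant and the photon is massless.

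This does not screen the force between monopoles inserted by hand. Shifting $F$ by $2\pi t$ introduces an external magnetic current $dt$. By Poisson summation, it amounts to inserting $e^{2\pi i\sqrt N(t,\psi)}$. The second-order energy is therefore $\pi NE_+\tilde G(t)$.

Section 5 gives $\|\tilde T-(1-P)\|\le C\sqrt\eta$. By (2.6), removing $\chi$ from $\tilde T$ in $\mu_+$ costs at most $C\sqrt\epsilon$. For coexact $t$, the energy is thus

$$\big(1+O(\sqrt\eta)\big)\,\frac{\pi}{2\alpha_+}\,(dt,\Delta^{-1}dt). \tag{6.3}$$

This is the magnetic Coulomb law at the strength required by Dirac's condition. In this vacuum, magnetic effects are small because monopoles are rare, and no heavy vector boson is needed.

## 7. Conclusion

We have shown that an exactly duality-invariant quantum theory can have a vacuum with a massless photon, weak electric coupling, a finite density of electric current, and an arbitrarily small density of monopoles. This achieves the aim of [1] nonperturbatively, with the symmetry breaking derived from the action. The suppression is a power of $\alpha$ in the pure gauge theory (2.2), and is exponential in $1/\alpha$ when $J\ge Nq$.

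The pure gauge example also shows that the prediction $\alpha=1/(2N)$ of [11] needs the hypothesis that duality is unbroken. The weight (2.2) is positive and self-dual, and both vacua contain a photon. Yet their couplings, measured by flux correlations, differ from $1/(2N)$ by arbitrarily large factors.

The results concern a lattice theory at fixed cutoff, and the exponents are not optimized. We have not determined the Coulomb coefficient of unit Wilson loops, and we make no prediction of particle masses in nature.

## References

[1] J. R. Yablon, *Magnetic Monopoles and Duality Symmetry Breaking in Maxwell's Electrodynamics*, arXiv preprint (August 2005).

[2] C. Bunster and M. Henneaux, arXiv:1011.5889.

[3] S. Deser, arXiv:1012.5109.

[4] S. Elitzur, R. B. Pearson and J. Shigemitsu, Phys. Rev. D 19 (1979) 3698; A. Ukawa, P. Windey and A. H. Guth, Phys. Rev. D 21 (1980) 1013.

[5] J. Fröhlich and T. Spencer, Commun. Math. Phys. 83 (1982) 411.

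[6] A. H. Guth, Phys. Rev. D 21 (1980) 2291.

[7] M. Anosova, C. Gattringer, N. Iqbal and T. Sulejmanpasic, arXiv:2203.14774.

[8] P. Gorantla and T.-C. Huang, arXiv:2409.10612.

[9] T. T. Dumitrescu, P. Niro and R. Thorngren, arXiv:2602.23420.

[10] A. Apte, C. Córdova and H. T. Lam, arXiv:2212.14605.

[11] S. Yamaguchi, arXiv:2612.03296.

[12] M. Biskup and R. Kotecký, arXiv:math/0512502.

[13] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. 62 (1978) 1; M. Biskup, arXiv:math-ph/0610025.

[14] A. C. D. van Enter and S. B. Shlosman, arXiv:cond-mat/0306362.

[15] O. Regev and N. Stephens-Davidowitz, arXiv:1502.04796.

[16] M. Aizenman, M. Harel, R. Peled and J. Shapiro, arXiv:2110.09498.

[17] A. Font, L. E. Ibáñez, D. Lüst and F. Quevedo, Phys. Lett. B 249 (1990) 35.

[18] Á. Timár, Proc. Amer. Math. Soc. 141 (2013) 475.
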